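\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\UU}{\mathbb{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\opD}{\mathsf{opD}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\SX}{\mathsf{X}}
\newcommand{\SF}{\mathsf{F}}

\begin{document}

\title{Collapse of Generalized Indiscernibles without Structural Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guingona, Hill and Scow that, in an NIP theory, a partial type has op-dimension less than $n$ exactly when every indiscernible $n$-multi-order in it forgets one of its orders. The only result quoted is the existence of ordinary indiscernible sequences. The same method proves their characterization of NTP2, with a necessary proviso on parameters. We also give a counterexample to their characterization of rosiness.
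\end{abstract}

\maketitle

\section{Introduction}

A dividing line can often be recognized by the information that indiscernibles lose on its tame side. Shelah showed that the stable theories are those in which indiscernible sequences lose their order \cite[Theorem II.2.13]{Shelah}, and Scow showed that the NIP theories are those in which indiscernible ordered graphs lose their edges \cite{ScowNIP}. Guingona, Hill and Scow \cite{GHS} proved a quantitative theorem of this kind: under NIP, op-dimension measures how many independent linear orders an indiscernible can retain.

In one direction, their proof builds a pattern for all $n$ orders at once, by a coordinate construction in $\QQ^n$. In the other, it obtains an indiscernible multi-order from \cite[Proposition 1.18]{GH}. That proposition uses the op-ranks developed in \cite{GH} and the modeling property of multi-orders, which comes from a structural Ramsey theorem \cite{Sokic, Bodirsky}. Later work relates op-dimension to codings of the generic multi-order \cite{GP, WalsbergTrace}, or quotes the theorem \cite[Fact 4.40]{WalsbergNotes}. The general equivalences between coding and non-collapse in \cite{GH2, MPT, WalsbergTrace} take the Ramsey property as a hypothesis.

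The proof given here uses no structural Ramsey theorem, modeling property or rank. It rests on two observations. First, the required indiscernible can be written down: lay the $n$ orders end to end, index an ordinary indiscernible sequence by the resulting linear order, and apply a single $n$-ary function. Second, the orders can be examined one at a time. Substituting a finite set for one point of a tuple shows that any order which is not forgotten has its cuts defined by a formula, and no coordinates are needed.

The ingredients have precedents. Evaluating terms on indiscernibles is the method of Ehrenfeucht and Mostowski \cite{EM}. Passing from one index structure to another along a map that respects quantifier-free types is the idea behind Scow's semi-retractions \cite{ScowSemi}. The reduction to an adjacent transposition goes back to Shelah and is used in \cite{GHS}, and the argument by which NIP enters is that of \cite{GHS}.

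\medskip

\textbf{Outline of the paper.} Section \ref{Sect_Pictures} fixes terminology and describes the construction. Section \ref{Sect_op} proves the op-dimension theorem in full (Theorem \ref{Thm_op}). The last two sections, which that proof does not use, treat the other two characterizations in \cite{GHS}. Section \ref{Sect_Rosy} shows that the one for rosiness is false as stated (Proposition \ref{Prop_Rosy}). Section \ref{Sect_NTP2} proves the one for NTP2 (Theorem \ref{Thm_NTP2}) and explains the proviso on parameters. References to \cite{GHS} are to the arXiv text of November 2015.

\section{Generalized indiscernibles}\label{Sect_Pictures}

Throughout, $T$ is a complete $\LL$-theory with monster model $\UU$. Index structures and parameter sets are small.

\subsection{Pictures}

\begin{defn}
Let $\A$ be a relational structure. An \emph{indiscernible picture} of $\A$, or simply a \emph{picture}, is an injection $I : A \to \UU^x$ such that $\tp(I\bar a) = \tp(I\bar a')$ whenever the finite tuples $\bar a, \bar a'$ have the same quantifier-free type in $\A$.
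\end{defn}

\subsection{Terms in an indiscernible sequence}\label{Subsect_Terms}

We use the following standard consequence of Ramsey's theorem and compactness; see \cite[Lemma 5.1.3]{TZ}.

\begin{fact}\label{Fact_EM}
Let $\N$ be a structure having $(\omega,<)$ as one of its sorts, and let $J$ be a linear order. Some elementary extension of $\N$ contains a strictly increasing indiscernible sequence $\langle t_s : s \in J\rangle$ in that sort.
\end{fact}

Given a linear order $J$, a small $\M \prec \UU$ and a function $h : \omega^r \to M^x$, apply this to
\[
 \N = \bigl(\M,\ (\omega,<),\ h\bigr),
\]
obtaining a small extension $\N^* \succeq \N$. The $\LL$-part of $\N^*$ is an elementary extension of $\M$, so we may take it to be an elementary substructure of $\UU$. For $s_0,\dots,s_{r-1} \in J$, put
\[
 h[s_0,\dots,s_{r-1}] = h^{\N^*}(t_{s_0},\dots,t_{s_{r-1}}) \in \UU^x .
\]
Since $\langle t_s\rangle$ is indiscernible in a language containing $h$,
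\begin{equation}\label{Eq_Terms}
 \tp\bigl(h[\bar s_0],\dots,h[\bar s_{k-1}]\bigr) \text{ depends only on the order type of } \bar s_0 \cdots \bar s_{k-1} \text{ in } J.
\end{equation}

\section{Multi-orders and op-dimension}\label{Sect_op}

\subsection{Background}

Fix $0<n<\omega$ and a partial type $\pi(x)$. We use the definition of op-dimension adopted in \cite{GHS}.

\begin{defn}
We have $\opD(\pi) \ge n$ if there is an \emph{IRD-pattern} of length $n$ in $\pi$. This consists of formulas $\psi_i(x;y_i)$ and parameters $b_{i,m}$ ($i<n$, $m<\omega$) such that, for every $f : n \to \omega$, some $c_f \models \pi$ satisfies
\[
 \models \psi_i(c_f; b_{i,m}) \iff m < f(i) \qquad (i<n,\ m<\omega).
\]
\end{defn}

A formula $\psi(x;y)$ \emph{shatters} a set $C \subseteq \UU^x$ if every subset of $C$ has the form $\{c \in C : {}\models \psi(c;b)\}$ for some $b$. The theory $T$ has \emph{NIP} if no formula shatters arbitrarily large finite sets.

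A \emph{multi-order} is a set with $n$ linear orders $<_0,\dots,<_{n-1}$. It is \emph{generic} if it is a model of the theory of the Fra\"iss\'e limit of the finite multi-orders. Equivalently, $\A$ is generic if it has the \emph{extension property}: for every finite $B \subseteq A$, possibly empty, every finite multi-order extending $B$ embeds into $\A$ over $B$. In particular, each of its orders is dense and has no endpoints. In this section, all pictures are pictures of generic multi-orders.

\begin{defn}
Let $I : A \to \UU^x$ be a picture and let $j<n$.
\begin{itemize}
 \item $I$ \emph{forgets} $<_j$ if it is also a picture of the reduct $(A; <_i : i \ne j)$.
 \item $I$ \emph{codes} $<_j$ if there are a formula $\psi(x;y)$ and parameters $\langle b_e : e \in A\rangle$ such that
 \[
  \models \psi(Ia; b_e) \iff e <_j a \qquad (a,e \in A).
 \]
\end{itemize}
\end{defn}

\subsection{The collapse theorem}

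\begin{thm}[Guingona--Hill--Scow \cite{GHS}]\label{Thm_op}
If $T$ has NIP, then the following are equivalent:
\begin{enumerate}
 \item $\opD(\pi) < n$.
 \item Every picture with values in $\pi(\UU)$ forgets $<_j$ for some $j<n$.
\end{enumerate}
\end{thm}

We translate each of the two conditions into a statement about coding.

\begin{lemma}\label{Lem_Pattern}
$\opD(\pi) \ge n$ if and only if some picture with values in $\pi(\UU)$ codes all $n$ orders.
\end{lemma}

\begin{proof}
($\Rightarrow$): Take an IRD-pattern and put $h(f) = c_f$. Let $\M$ contain the $c_f$, the $b_{i,m}$ and the parameters of $\pi$. Let $\A$ be the countable generic multi-order, and let $J = n \times A$ be ordered as the sum
\[
 (A,<_0) + \dots + (A,<_{n-1}).
\]
In the notation of Subsection \ref{Subsect_Terms}, define
\[
 Ia = h[(0,a),\dots,(n-1,a)].
\]
The quantifier-free type of $(a_0,\dots,a_{k-1})$ determines how the elements $(i,a_\ell)$ are ordered in $J$. By \eqref{Eq_Terms}, it therefore determines $\tp(Ia_0,\dots,Ia_{k-1})$.

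In $\N$, every value of $h$ realizes $\pi$, and for each $i<n$,
\[
 \forall u\, \exists y_i\, \forall v_0 \dots v_{n-1}\, \bigl( \psi_i(h(v_0,\dots,v_{n-1}); y_i) \leftrightarrow u < v_i \bigr).
\]
Both statements pass to $\N^*$. The first gives $Ia \models \pi$. The second, with $u = t_{(i,e)}$, gives the parameter $b_e$ needed to code $<_i$. Finally, if $e <_0 a$, then an instance of $\psi_0$ separates $Ie$ from $Ia$, so $I$ is injective.

($\Leftarrow$): For each $i<n$, let $\psi_i$ code $<_i$, and choose a sequence $e_{i,0} <_i e_{i,1} <_i \cdots$ in $A$. Let $b_{i,m}$ be the parameter for $\psi_i$ attached to $e_{i,m}$. Given $f : n \to \omega$, the extension property provides $a \in A$ which, for each $i$, lies $<_i$-below $e_{i,f(i)}$ and $<_i$-above the earlier terms of that sequence. Then $c_f = Ia$ is as required.
\end{proof}

\begin{lemma}\label{Lem_Code}
If a picture $I$ does not forget $<_j$, then it codes $<_j$. If $T$ has NIP, the converse holds too.
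\end{lemma}

\begin{proof}
Take $\bar a, \bar a' \in A^k$ that have the same quantifier-free type apart from $<_j$, but have $\tp(I\bar a) \ne \tp(I\bar a')$. We may delete repeated entries. Their $<_j$-orderings are joined by a chain of adjacent transpositions. Every ordering in the chain, together with the other $n-1$ orders, is realized in $\A$, and at some step the type of the image changes. So, after renumbering, we may assume that $\bar a$ and $\bar a'$ differ only in that $a_1 <_j a_0$ while $a'_0 <_j a'_1$, these entries being $<_j$-neighbors in their tuples. Choose a formula $\psi(x_0; x_1,\dots,x_{k-1})$ true of $I\bar a$ and false of $I\bar a'$.

Fix $e \in A$. By compactness, it is enough to find a parameter $b_e$ that works for all $a$ in a given finite set $B \ni e$. Extend $B$ to a finite multi-order with new points $d_1,\dots,d_{k-1}$ as follows. In each order, start from the ordering of $\bar a$, write $d_\ell$ in place of $a_\ell$ for $\ell \ge 1$, and substitute the whole of $B$, in its own order, for $a_0$. Then, in $<_j$ only, move $d_1$ from just below $B$ to just above $e$.

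By the extension property, we may take the $d_\ell$ in $A$. For $a \in B$, the tuple $(a,d_1,\dots,d_{k-1})$ has the quantifier-free type of $\bar a$ if $e <_j a$, and that of $\bar a'$ otherwise. Hence $b_e = (Id_1,\dots,Id_{k-1})$ works on $B$.

For the converse, suppose that $\psi$ codes $<_j$ and $I$ forgets $<_j$. Let $a_0,\dots,a_{k-1} \in A$ be distinct and let $S \subseteq k$. Choose a tuple $\bar a'$ of distinct elements, ordered like $\bar a$ in all the other orders, in which the entries indexed by $S$ come last in $<_j$. Some $e \in A$ lies $<_j$-below exactly those entries, so $I\bar a'$ satisfies
\[
 \exists y \Bigl( \bigwedge_{\ell \in S} \psi(x_\ell;y) \wedge \bigwedge_{\ell \in k \setminus S} \neg\psi(x_\ell;y) \Bigr).
\]
As $I$ forgets $<_j$, so does $I\bar a$. Thus $\psi$ shatters every finite subset of $I(A)$, and $T$ does not have NIP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_op}]
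By Lemma \ref{Lem_Pattern}, (1) fails exactly when some picture in $\pi(\UU)$ codes every order. By Lemma \ref{Lem_Code}, a picture codes every order exactly when it forgets none.
\end{proof}

The implication (1) $\Rightarrow$ (2) does not use NIP, and the other implication uses it only for subsets of $\pi(\UU)$.

\section{Rosiness and function spaces}\label{Sect_Rosy}

The index theory $T_{\mathrm{fn}}$ of \cite[Section 4]{GHS} has two linearly ordered sorts $\SX$ and $\SF$ and a relation $E \subseteq \SX \times \SF \times \SF$. Its axioms say that the $E(p,\cdot,\cdot)$ are equivalence relations, that together they separate the points of $\SF$, and that their classes satisfy certain convexity conditions. Let $\A$ be its countable generic model. It is asserted there that a theory eliminating imaginaries is rosy if and only if every picture of $\A$ forgets $E$, that is, is a picture of the two orders alone.

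\begin{prop}\label{Prop_Rosy}
There is a rosy theory with elimination of imaginaries in which some picture of $\A$ does not forget $E$.
\end{prop}

\begin{proof}
Let $T$ be the theory of the random $3$-uniform hypergraph. It eliminates quantifiers and is well known to be simple (see, for example, \cite{KTW}). Simple theories are rosy \cite{Onshuus}, so $T^{\mathrm{eq}}$ is rosy, and it eliminates imaginaries.

Make $A$ into a hypergraph whose edges are the sets $\{p,u,v\}$ with $E(p,u,v)$ and $u \ne v$, and let $I$ embed this hypergraph into $\UU$. By quantifier elimination, $I$ is a picture of $\A$.

Consider the structure with $\SX = \{p < q\}$ and $\SF = \{u < v\}$ in which $E(p,u,v)$ holds and $E(q,u,v)$ fails. Every subset of a two-element order is convex, so this is a model of $T_{\mathrm{fn}}$, and it embeds in $\A$. The tuples $(p,u,v)$ and $(q,u,v)$ have the same type in the two orders, but only the first is sent to an edge.
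\end{proof}

The argument in \cite{GHS} breaks down where a formula $\varphi(x;y_0,y_1)$, known to give equivalence relations on a chosen set of tuples, is replaced by $\forall y\,(\varphi(x;y_0,y) \leftrightarrow \varphi(x;y_1,y))$. The quantifier ranges over the whole model, so the new formula need not agree with $\varphi$ on the chosen set.

\section{NTP2 and convex equivalence relations}\label{Sect_NTP2}

\subsection{Background}

The theory $T$ has \emph{TP2} if there are a formula $\varphi(x;y)$, an integer $k \ge 2$ and parameters $b_{i,j}$ ($i,j<\omega$) such that each row $\{\varphi(x;b_{i,j}) : j<\omega\}$ is $k$-inconsistent and each path $\{\varphi(x;b_{i,f(i)}) : i<\omega\}$ is consistent. Otherwise $T$ is \emph{NTP2}.

Let $T_{\mathrm{ceq}}^*$ be the theory of $\QQ \times \QQ$ with the lexicographic order and the relation $E$ of having the same first coordinate. It eliminates quantifiers. Let $I : A \to \UU^y$ be a picture of a model of $T_{\mathrm{ceq}}^*$. A formula $\varphi(x;y)$ \emph{divides across} $I$ if $\{\varphi(x;Ia_m) : m<\omega\}$ is inconsistent for some indiscernible sequence $\langle a_m : m<\omega\rangle$ in $\A$. It does so \emph{vertically} if the $a_m$ can be taken pairwise inequivalent.

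\subsection{The characterization}

\begin{thm}[{\cite[Section 5]{GHS}}]\label{Thm_NTP2}
The following are equivalent:
\begin{enumerate}
 \item $T$ is NTP2.
 \item For every picture $I$ of a model of $T_{\mathrm{ceq}}^*$, every $\LL$-formula that divides across $I$ does so vertically.
\end{enumerate}
\end{thm}

\begin{proof}
In the index structure, any two sets of $k$ pairwise inequivalent elements are isomorphic, as are any two sets of $k$ equivalent elements. Hence, by compactness, $\varphi$ divides across $I$ but not vertically if and only if
\begin{itemize}
 \item[(a)] $\{\varphi(x;Ia) : a \in B\}$ is consistent for every set $B$ of pairwise inequivalent elements, and
 \item[(b)] for some $k \ge 2$, it is inconsistent for every set $B$ of $k$ equivalent elements.
\end{itemize}
If (a) and (b) hold, then infinite subsets of infinitely many classes give the rows of a witness to TP2.

Conversely, let $\varphi$, $k$ and $b_{i,j}$ witness TP2. Apply Subsection \ref{Subsect_Terms} with $h(i,j) = b_{i,j}$ and the lexicographic order $J = \QQ \times (\{-\infty\} \cup \QQ)$, and define
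\[
 I(q,r) = h[(q,-\infty),(q,r)] \qquad (q,r \in \QQ).
\]
The quantifier-free type of a tuple from $\QQ \times \QQ$ determines the order type of the corresponding indices in $J$, so \eqref{Eq_Terms} gives indiscernibility. The consistency of finite paths and the $k$-inconsistency of rows are first-order properties of $h$. They pass to $\N^*$ and give (a) and (b).

It remains to check injectivity. If $a<a'$ and $Ia = Ia'$, then indiscernibility gives $Ia'' = Ia$ for every $a'' > a'$ in the class of $a'$. By (b), $\varphi(x;Ia)$ is inconsistent, contradicting (a).
\end{proof}

\begin{rem}
Naming constants does not affect NTP2, so (2) may include formulas with parameters over which $I$ is indiscernible. The statement in \cite{GHS} allows arbitrary parameters, and read literally it is false. Take $T = T_{\mathrm{ceq}}^*$, which is interpretable in $(\QQ,<)$ and hence NTP2. Let $I$ be the inclusion of a small model and let $c$ be an element of that model. The formula $E(y,c) \to x = y$ divides across $I$ along the class of $c$. It does not do so vertically, since a set of pairwise inequivalent elements meets that class at most once.
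\end{rem}

\end{document}
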